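\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pyth}{\mathrm{pyth}}
\newcommand{\defi}[1]{\textup{\textsf{#1}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Fields of characteristic zero that are neither ample nor Hilbertian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the totally real closure and the Pythagorean closure of a formally real function field, such as $\Q(t)$ or $\R(t)$, are neither ample nor Hilbertian. If the transcendence degree over $\Q$ is at least two, they are not even virtually ample. For an ordering or a valuation of a function field, we determine exactly when the maximal extension in which it splits completely is ample. We also construct a field that is neither ample nor Hilbertian, all of whose proper algebraic extensions are ample.
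\end{abstract}

\maketitle

\section{Introduction}
Pop introduced ample fields in \cite{pop} and showed that every finite split embedding problem over such a field has a regular solution. Over a Hilbertian field, regular solutions can be specialized. Much of field arithmetic rests on these two notions.

\begin{definition}[\cite{pop}, \cite{bsf}]
A field $K$ is \defi{ample} (or \defi{large}) if every smooth $K$-curve that has a $K$-point has infinitely many. It is \defi{virtually ample} if it has an ample finite extension.
\end{definition}

\begin{definition}[\cite{fj}]
A field $K$ of characteristic $0$ is \defi{Hilbertian} if for every irreducible $f \in K(X)[Y]$ there are infinitely many $x \in K$ such that $f(x,Y)$ is irreducible. It is \defi{Pythagorean} if $1+x^2$ is a square for every $x \in K$.
\end{definition}

The polynomial $Y^2-1-X^2$ shows that Pythagorean fields are not Hilbertian.

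Bary-Soroker and Fehm \cite{bsf} observe that all the infinite non-ample fields known to them are Hilbertian. Srinivasan \cite{sri} constructs a virtually ample field that is not ample, notes that it too is Hilbertian, and records as open the question of whether an infinite field can be neither ample nor Hilbertian. The curve-excluding fields of Johnson and Ye \cite{jy} are also Hilbertian. The difficulty is that destroying Hilbertianity calls for infinitely many prescribed algebraic extensions, and the points of a curve have to be controlled in all of them.

We answer this question in characteristic zero, and the examples are classical fields. Let $K^{\tr}$ be the intersection of all real closures of a formally real field $K$, and let $K^{\pyth} \subset K^{\tr}$ be the Pythagorean closure of $K$. For an ordering or a nontrivial valuation $\pp$ of $K$, let $K^{\pp}$ be the maximal Galois extension in which $\pp$ splits completely. Our results should be compared with the following theorem of Moret-Bailly and Pop.

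\begin{theorem}[{\cite{mb}, \cite[Theorem~$\mathfrak S$]{pop}}]\label{mbpop}
If $\pp$ is an archimedean ordering of a field $K$, then $K^{\pp}$ is pseudo real closed, and hence ample. In particular $\Q^{\tr}$ is ample, and $\Q^{\tr}(\sqrt{-1})$ is pseudo algebraically closed (PAC).
\end{theorem}

We prove the following.
\begin{enumerate}[(i)]
\item If $K$ is a formally real function field, then $K^{\tr}$ and $K^{\pyth}$ are neither ample nor Hilbertian (Theorem~\ref{main}).
\item If $K$ is any function field, then $K^{\pp}$ fails to be ample exactly when $\pp$ is a non-archimedean ordering or a valuation with formally real residue field (Theorem~\ref{classification}).
\item If $K$ is a formally real function field of transcendence degree at least $2$ over $\Q$, such as $\R(t)$ or $\Q(s,t)$, then $K^{\tr}$ is not virtually ample (Theorem~\ref{notvirtual}).
\item There is a Pythagorean non-ample field $L$ such that $L(\sqrt{-1})$ is PAC and every proper algebraic extension of $L$ is ample (Theorem~\ref{virtual}).
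\end{enumerate}

The idea behind (i) is short. Over a non-archimedean ordered field, the points of an elliptic curve that lie infinitesimally close to the origin, on one side of it, form a semigroup. If all conjugates of a point lie in this semigroup, then so does its trace. This is impossible when the curve has rank zero over the base field, however complicated the field of definition of the point may be. For (iii) we take the trace of a $2$-form instead, following Mumford \cite{mum}, and find a positive definite Hermitian form in its leading term. For (iv) we combine the semigroup with the tower of Weil restrictions from \cite{sri}.

A related contrast between archimedean and non-archimedean orderings is known for divisors. On a curve over $\R$ with a real point, every divisor class of large degree contains a sum of real points \cite{sch}. This can fail over non-archimedean real closed fields; see \cite{bw} and \cite{bkp}.

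\section{Notation}
A \defi{function field} is a finitely generated transcendental extension $K$ of some field $k$. After enlarging $k$, we always assume that $K/k$ has transcendence degree $1$ and that $k$ is algebraically closed in $K$. Valuations may have any rank.

For an ordering or a nontrivial valuation $\pp$ of $K$, let $K_{\pp}$ denote a real closure or a henselization, respectively, inside a fixed separable closure. Thus $K^{\pp}$ consists of the elements all of whose $K$-conjugates lie in $K_{\pp}$. When $\pp$ is an ordering, $K^{\pp}$ is visibly Pythagorean. So is $K^{\tr}$, which is the intersection of the $K^{\pp}$ over all orderings $\pp$.

For a real closed field $R$, let $\OO \subset R$ be the convex hull of $\Z$. It is a valuation ring containing $\Q$, and its maximal ideal $\mm$ is the set of \defi{infinitesimal} elements. We write $i=\sqrt{-1}$.

On an elliptic curve $E \colon y^2=x^3+ax+b$ we use the coordinates $z=x/y$ and $r=1/y$. In this chart the origin $O$ is $(0,0)$, negation is $(z,r) \mapsto (-z,-r)$, and the equation of $E$ is
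\begin{equation}\label{chart}
r=z^3+azr^2+br^3.
\end{equation}
If $a,b \in \OO$, let
\[
E^0(R)=\{P \in E(R) : z(P), r(P) \in \mm\}, \qquad E^+(R)=\{P \in E^0(R) : z(P)>0\}.
\]
By \eqref{chart}, $r(P) \in z(P)^3\OO$ for $P \in E^0(R)$. In particular $O$ is the only zero of $z$ in $E^0(R)$.

Algebraic extensions of ample fields are ample \cite[Proposition~1.2]{pop}. We use this, and the Artin--Lang and Baer--Krull theorems \cite{bcr}, without further reference.

\section{Proofs}

\subsection*{Totally real closures}

\begin{lemma}\label{addition}
Let $R$ be real closed and $a,b \in \OO$. Then $E^0(R)$ is a subgroup of $E(R)$, and
\[
z(P+Q) \in z(P)+z(Q)+z(P)\mm \qquad \text{for } P,Q \in E^0(R).
\]
In particular, if $n \geq 1$ and $P_1,\ldots,P_n \in E^+(R)$, then $\sum P_j \in E^+(R)$ and $z(\sum P_j)<2\sum z(P_j)$.
\end{lemma}
\begin{proof}
Write $P=(z_1,r_1)$ and $Q=(z_2,r_2)$. By \eqref{chart}, the line through $P$ and $Q$ (the tangent if $P=Q$) is $r=\lambda z+\nu$, where
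\[
\lambda=\frac{z_1^2+z_1z_2+z_2^2+ar_2^2}{1-az_1(r_1+r_2)-b(r_1^2+r_1r_2+r_2^2)} \in \mm, \qquad \nu=r_1-\lambda z_1 \in z_1\mm.
\]
Substituting in \eqref{chart} shows that the third point of intersection $(z_3,r_3)$ satisfies
\[
z_1+z_2+z_3=-\frac{2a\lambda\nu+3b\lambda^2\nu}{1+a\lambda^2+b\lambda^3} \in z_1\mm.
\]
Hence $z_3$ and $r_3=\lambda z_3+\nu$ are infinitesimal. Since $P+Q=(-z_3,-r_3)$, the first assertion follows. Induction gives $z(\sum P_j)=\sum (1+\mu_j)z(P_j)$ with $\mu_j \in \mm$, which implies the second.
\end{proof}

\begin{definition}
Let $E$ be an elliptic curve over a field $K$ of characteristic $0$, and let $\varepsilon \in K^{\times}$. Let $\Gamma_{\varepsilon}$ be the $K$-curve in the open set $(1+u^2)(1+w^2) \neq 0$ of the $(u,w)$-plane obtained from \eqref{chart} by the substitution
\[
z=\frac{\varepsilon u^2}{1+u^2}, \qquad r=\frac{\varepsilon w}{1+w^2}.
\]
Let $\rho \colon \Gamma_{\varepsilon} \to E$ be the morphism given by these formulas.
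\end{definition}

\begin{lemma}\label{curve}
\leavevmode
\begin{enumerate}[(a)]
\item If $L \supset K$ is ample, then $\Gamma_{\varepsilon}(L)$ contains a point other than $(0,0)$.
\item Let $R \supset K$ be real closed, with $a,b \in \OO$ and $0<\varepsilon \in \mm$. Then $\rho$ maps every point of $\Gamma_{\varepsilon}(R)$ other than $(0,0)$ to a point $P \in E^+(R)$ with $z(P)<\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear part of the equation of $\Gamma_{\varepsilon}$ at $(0,0)$ is $\varepsilon w$. So $(0,0)$ is a smooth point, which proves (a). In (b), we have $0 \leq z<\varepsilon$ and $|r|<\varepsilon$, so the image lies in $E^0(R)$. If $z=0$, then $r=0$, and hence $u=w=0$.
\end{proof}

\begin{lemma}\label{key}
Let $\pp$ be a non-archimedean ordering of a field $K$. Suppose that $E(K)$ has finite rank for some elliptic curve $E$ over $K$. Then $K^{\pp}$ is not ample.
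\end{lemma}
\begin{proof}
Let $R=K_{\pp}$. After rescaling $x$ and $y$, we may assume that $a,b \in \OO$.

We claim that there is a positive infinitesimal $\varepsilon \in K$ such that no nonzero $Q \in E(K) \cap E^0(R)$ has $z(Q) \in \varepsilon\OO$. Otherwise we can choose nonzero points $Q_1,Q_2,\ldots$ in this group with $z(Q_{j+1}) \in z(Q_j)^2\OO$ for all $j$. If $n_j$ is the first nonzero coefficient of a finite integer combination $Q=\sum n_lQ_l$, then $z(Q) \in (n_j+\mm)z(Q_j)$ by Lemma~\ref{addition}, so $Q \neq O$. Thus the $Q_j$ are linearly independent, contrary to the hypothesis.

Suppose that $K^{\pp}$ is ample. By Lemma~\ref{curve}(a), $\Gamma_{\varepsilon}$ has a point $\gamma \neq (0,0)$ over a finite Galois extension $L/K$ contained in $K^{\pp} \subset R$. Every conjugate of $\gamma$ lies in $\Gamma_{\varepsilon}(R)$. By Lemmas~\ref{curve}(b) and~\ref{addition}, the point
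\[
Q=\sum_{\sigma \in \Gal(L/K)} \rho(\sigma\gamma) \in E(K)
\]
lies in $E^0(R)$ and satisfies $0<z(Q)<2[L:K]\varepsilon$. This contradicts the choice of $\varepsilon$.
\end{proof}

\begin{lemma}\label{functionfield}
Let $K/k$ be a function field of characteristic $0$.
\begin{enumerate}[(a)]
\item There is an elliptic curve $E$ over $K$ with $E(K)$ finite.
\item If $K$ is formally real, then infinitely many places of $K/k$ have formally real residue field, and $K$ has a non-archimedean ordering.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $d \in K$ with a simple zero. Then $K'=K(\sqrt d)$ is the function field of a smooth projective geometrically integral $k$-curve $C$. The elliptic curves over $\Q$ fall into infinitely many geometric isogeny classes, so one of them, say $E_0$, is not a geometric isogeny factor of the Jacobian of $C$. Hence $E_0(K')=E_0(k)$, and $\Gal(K'/K)$ acts trivially on this group. Let $E$ be the quadratic twist of $E_0$ by $d$. Then $E(K)$ is the subgroup of $E_0(K')$ on which the generator of $\Gal(K'/K)$ acts by $-1$, so it is killed by $2$.

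(b) Order $K$, and let $R_0$ be the real closure of $k$ for the induced ordering. By the Artin--Lang theorem, the smooth projective model of $K/k$ has infinitely many $R_0$-points. Each gives a place with formally real residue field, and an embedding $K \subset R_0((\pi))$ with $\pi \in K$ a uniformizer. Any ordering of $R_0((\pi))$ makes $\pi$ infinitesimal.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a formally real function field. Then $K^{\tr}$ and $K^{\pyth}$ are neither ample nor Hilbertian. The same is true of $K^{\pp}$ for every non-archimedean ordering $\pp$ of $K$.
\end{theorem}
\begin{proof}
These fields are Pythagorean, so they are not Hilbertian. By Lemmas~\ref{key} and~\ref{functionfield}(a), $K^{\pp}$ is not ample. An ordering $\pp$ of this kind exists by Lemma~\ref{functionfield}(b), and $K^{\pp}$ is algebraic over its subfields $K^{\tr}$ and $K^{\pyth}$. So these subfields are not ample either.
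\end{proof}

\subsection*{Totally split extensions}
We next show that real places are the only obstruction of this kind. Lemmas~\ref{polynomial} and~\ref{nonreal} hold over an arbitrary field $K$, and need no local compactness.

\begin{lemma}\label{polynomial}
Let $v$ be a nontrivial valuation of $K$ whose residue field is not formally real, and let $n \geq 2$. Then for some $N \geq n$ there is a polynomial
\begin{equation}\label{gap}
q(T)=T^N+\sum_{j=n}^N c_jT^{N-j}
\end{equation}
with coefficients in $K$ and with $N$ distinct nonzero roots in $K_v$.
\end{lemma}
\begin{proof}
We first show that over any infinite field $\kappa$ that is not formally real, some polynomial of the form \eqref{gap} has $N$ distinct nonzero roots in $\kappa$ itself.

Suppose that $\kappa$ has characteristic $p$. Choose an additive subgroup $W \subset \kappa$ of order $p^e$ with $p^e-p^{e-1} \geq n$, and choose $\beta \in \kappa \setminus W$. The polynomial $A(T)=\prod_{\alpha \in W}(T-\alpha)$ is additive, so we may take $q=A(T)-A(\beta)$.

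Suppose that $\kappa$ has characteristic $0$. Choose $0 \neq x \in \kappa^s$ with $x_1^2+\cdots+x_s^2=0$. For each $m \geq 1$, Hilbert's identity \cite{hil} expresses $(X_1^2+\cdots+X_s^2)^m$ as a combination, with positive rational coefficients, of $2m$-th powers of rational linear forms. These forms have no common nontrivial real zero, so they span all linear forms and do not all vanish at $x$. Evaluating at $x$ and clearing denominators, we get a nonempty list of nonzero elements of $\kappa$ whose $m$-th powers sum to $0$. Form all products with one factor from each of the lists for $m=1,\ldots,n-1$. This gives $\alpha_1,\ldots,\alpha_h \in \kappa^{\times}$, possibly with repetitions, such that $\sum_l \alpha_l^m=0$ for $1 \leq m<n$.

To remove the repetitions we use Prouhet's theorem \cite{wri}: there are disjoint nonempty finite sets $S_1,\ldots,S_h \subset \Z$ such that $\sum_{e \in S_l} e^m$ is independent of $l$ for $0 \leq m<n$. For all but finitely many $\beta \in \Z$, the elements $\alpha_l(e+\beta)$ with $1 \leq l \leq h$ and $e \in S_l$ are distinct and nonzero. Their first $n-1$ power sums vanish. By Newton's identities, the monic polynomial with these roots has the form \eqref{gap}.

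We now prove the lemma. If $K$ has characteristic $p$, take $\kappa=K$. If the residue field has characteristic $0$, take it for $\kappa$, lift $c_n,\ldots,c_N$ to $K$, and apply Hensel's lemma. In the remaining case $K_v$ contains the henselization $\kappa$ of $\Q$ at a prime $p$, which is not formally real because $1-8p$ is a square in it. Take $q$ over $\kappa$ and replace $c_n,\ldots,c_N$ by $p$-adically close rational numbers. The roots remain distinct, nonzero and in $\kappa$.
\end{proof}

\begin{lemma}\label{nonreal}
Let $v$ be a nontrivial valuation of $K$ whose residue field is not formally real. Then $K^v$ is ample.
\end{lemma}
\begin{proof}
A smooth connected $K^v$-curve with a point $P$ is defined, together with $P$, over a finite extension $L \subset K^v$ of $K$. Let $C$ be its regular projective model over $L$, of genus $g$. Let $n \geq \max(2g,2)$, and take $q$ as in Lemma~\ref{polynomial}. Since $n$ is arbitrary, it suffices to find $N$ points in $C(K^v)$.

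Let $z \in L(C)$ be a uniformizer at $P$. By Riemann--Roch, for $j \geq n$ there is a function $f_j \in L(C)$, regular away from $P$, such that $u_j=z^jf_j$ is regular at $P$ with $u_j(P)=1$. For $\varepsilon \in K^{\times}$, set
\[
F_{\varepsilon}=1+\sum_{j=n}^N c_j\varepsilon^jf_j.
\]
Since $c_N \neq 0$, the zero scheme $Z_{\varepsilon}$ of $F_{\varepsilon}$ has degree $N$ over $L$.

Let $U$ be a smooth neighborhood of $P$ on which $z,u_n,\ldots,u_N$ are regular. Let $Y$ be the subscheme of triples $(Q,T,\varepsilon) \in U \times \mathbb A^2$ defined by
\[
z(Q)=\varepsilon T, \qquad T^N+\sum_{j=n}^N c_ju_j(Q)T^{N-j}=0.
\]
If such a triple has $\varepsilon T \neq 0$, then $F_{\varepsilon}(Q)=0$. Every $K$-embedding $\sigma$ of $L$ into the separable closure has image in $K_v$. After base change along $\sigma$, the projection $\varepsilon \colon Y \to \mathbb A^1$ is \'etale at $(P,\alpha,0)$ for each root $\alpha$ of $q$, because the Jacobian determinant with respect to $z$ and $T$ is $q'(\alpha) \neq 0$. Over a nontrivially valued henselian field, an \'etale morphism is a local homeomorphism on rational points (the implicit function theorem; see \cite{pz}). So for every sufficiently small $\varepsilon \in K^{\times}$ and every $\alpha$, there is a $K_v$-point $(Q,T,\varepsilon)$ of $Y$ with $T$ close to $\alpha$. These $N$ values of $T$ are distinct and nonzero, so they give $N$ distinct zeros of $F_{\varepsilon}$.

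Since $K$ and $K_v$ have the same value group, we can choose one $\varepsilon \in K^{\times}$ that is small enough for all $\sigma$. Then $Z_{\varepsilon} \times_{L,\sigma} K_v$ consists of $N$ distinct $K_v$-points for every $\sigma$. Hence the $N$ geometric points of $Z_{\varepsilon}$ are defined over $K^v$.
\end{proof}

\begin{theorem}\label{classification}
Let $K$ be a function field, or any field over which some elliptic curve has finite rank. Let $\pp$ be an ordering or a nontrivial valuation of $K$. Then $K^{\pp}$ is non-ample if and only if $\pp$ is a non-archimedean ordering or a valuation with formally real residue field.
\end{theorem}
\begin{proof}
The case of orderings follows from Theorem~\ref{mbpop} and Lemmas~\ref{key} and~\ref{functionfield}(a). Valuations whose residue field is not formally real are covered by Lemma~\ref{nonreal}. If $v$ has formally real residue field, then the Baer--Krull theorem gives an ordering of $K_v$ for which the valuation ring is convex. Its restriction $\pp'$ to $K$ is non-archimedean, and $K^v \subset K^{\pp'}$. So $K^v$ is not ample.
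\end{proof}

\subsection*{Finite extensions of totally real closures}
Let $X$ be the smooth projective curve over $\Q$ with affine equation $y^2=x^5-1$. It has genus $2$, and the forms $\omega_a=x^a\,dx/y$ for $a \in \{0,1\}$ are regular.

\begin{lemma}\label{regular}
Let $k$ have characteristic $0$, let $L$ be a finite extension of the rational function field $k(\pi)$, and let $D$ be a derivation of $L$ with $D(k) \subset k$. Let $P=(x,y)$ and $P'=(x',y')$ be points of $X(L)$ with $yy' \neq 0$, and let $a,b \in \{0,1\}$. Then
\[
\eta=\frac{x^a\,x'^{\,b}}{yy'}\,(Dx\,dx'-Dx'\,dx) \in \Omega_{L/k}
\]
is regular at every place of $L/k$.
\end{lemma}
\begin{proof}
Let $A$ be the valuation ring of a place, and let $\varpi$ be a uniformizer. Let $D'$ be the derivation of $L$ that agrees with $D$ on $k$ and kills $\varpi$. It acts coefficientwise on power series in $\varpi$, so it preserves $A$. Since $D-D'$ is a $k$-derivation and $\Omega_{L/k}$ has dimension $1$, replacing $D$ by $D'$ does not change $\eta$. Hence
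\[
\eta=\langle P^*\omega_a,D'\rangle\,P'^*\omega_b-\langle P'^*\omega_b,D'\rangle\,P^*\omega_a \qquad \text{in } \Omega_{L/k}.
\]
The points $P$ and $P'$ extend to $A$-points of $X$, so $P^*\omega_a$ and $P'^*\omega_b$ come from $\Omega_{A/\Q}$. Their contractions with $D'$ therefore lie in $A$, and $\eta \in \Omega_{A/k}$.
\end{proof}

\begin{theorem}\label{notvirtual}
Let $K$ be a formally real function field of transcendence degree at least $2$ over $\Q$. Then $K^{\tr}$ is not virtually ample.
\end{theorem}
\begin{proof}
Write $F=K^{\tr}$. Choose $s \in k$ transcendental over $\Q$, and $t \in K$ transcendental over $k$. Let $P_0=(x_0,y_0)$ be a point of $X(\overline K)$ with $x_0=s+it$. Every finite extension of $F$ lies in $FM$ for some finite Galois extension $M/K$ containing $i$ and $y_0$. So it suffices to show that $FM$ is not ample.

We first embed $FM$ in a field of Laurent series. By Lemma~\ref{functionfield}(b), some place of $K/k$ with formally real residue field is unramified in $M$. Let $\pi \in K$ be a uniformizer, and let $R_0$ be a real closure of the residue field, so that $K \subset R_0((\pi))$. Take $\overline K$ inside the field of Puiseux series over $R_0(i)$, and let $c$ be complex conjugation of the coefficients. The absolute Galois group of $R_0((\pi))$ is topologically generated by the two involutions $c$ and $c\tau$, where $\tau$ is a topological generator of inertia. The fixed field of each in $\overline K$ is real closed, and so contains $F$. Thus
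\[
F \subset R_0((\pi)), \qquad FM \subset \Lambda:=R_0(i)((\pi)).
\]
Write $\bar x=c(x)$, and let $\ord$ be the $\pi$-adic valuation of $\Lambda$. On $FM$, the automorphism $c$ commutes with every $\sigma \in \Gal(FM/M)$. Indeed $F$ and $M$ are Galois over $K$, $c$ is trivial on $F$, and $\sigma$ is trivial on $M$.

Choose a derivation $D$ of $k$ with $Ds=1$. Extend it to $R_0(i)$, and then coefficientwise to $\Lambda$. Let $\partial=d/d\pi$. Both derivations are continuous. They preserve $k(\pi)$, so they preserve its algebraic extensions in $\Lambda$ and commute with the automorphisms of these extensions. For $P=(x,y) \in X(\Lambda)$ with $y \neq 0$, and for $a,b \in \{0,1\}$, set
\[
J(P)=\frac{Dx\,\partial\bar x-D\bar x\,\partial x}{y\bar y}, \qquad \varphi_{ab}(P)=x^a\bar x^bJ(P).
\]
These functions are continuous, and unchanged when $y$ is replaced by $-y$. Moreover
\[
J(P_0)=-2i\,\partial t/(y_0\bar y_0) \neq 0.
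\]
Let $g$ be the genus of $M$. By continuity, there is an integer $m$ such that every $P=(x,y) \in X(\Lambda)$ with $\ord(x-x_0)>m$ has $y \neq 0$ and satisfies
\begin{equation}\label{close}
\ord\bigl(J(P)/J(P_0)-1\bigr)>0, \qquad \ord\bigl(\varphi_{ab}(P)-\varphi_{ab}(P_0)\bigr) \geq 2g \quad \text{for all } a,b.
\end{equation}
Consider the $M$-curve
\[
\Gamma \colon \quad y^2=x^5-1, \qquad w^2=1+\pi^{-2m-1}(x-x_0)^2.
\]
It has the smooth point $(x_0,y_0,1)$. We show that $x=x_0$ for every $(x,y,w) \in \Gamma(FM)$. Then $\Gamma(FM)$ is finite, and the theorem follows.

Let $P=(x,y)$. Choose a finite Galois extension $L/K$ with $M(x,y) \subset L \subset FM$, and put $G=\Gal(L/M)$. Each conjugate of $(x,y,w)$ over $M$ lies in $\Gamma(\Lambda)$. A nonzero square in $\Lambda$ has even order, so the second equation of $\Gamma$ forces $\ord(\sigma x-x_0)>m$. Thus \eqref{close} holds for $\sigma P$, for all $\sigma \in G$.

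By Lemma~\ref{regular}, the differentials $\varphi_{ab}(\sigma P)\,d\pi$ and $\varphi_{ab}(P_0)\,d\pi$ of $L$ are everywhere regular. Since $c$ commutes with $G$, we have $\varphi_{ab}(\sigma P)=\sigma\varphi_{ab}(P)$. Therefore
\[
\xi_{ab}=\sum_{\sigma \in G}\bigl(\varphi_{ab}(\sigma P)-\varphi_{ab}(P_0)\bigr)\,d\pi
\]
is regular and $G$-invariant. As the characteristic is $0$, it is a regular differential of $M$. By \eqref{close} it has a zero of order at least $2g$, so $\xi_{ab}=0$. Expanding $\xi_{11}-\bar x_0\xi_{10}-x_0\xi_{01}+x_0\bar x_0\xi_{00}=0$, we obtain
\begin{equation}\label{hermitian}
\sum_{\sigma \in G}(\sigma x-x_0)\,\overline{(\sigma x-x_0)}\;\frac{J(\sigma P)}{J(P_0)}=0.
\end{equation}
Suppose that $x \neq x_0$. Let $e=\min_{\sigma}\ord(\sigma x-x_0)$, and let $\alpha_{\sigma} \in R_0(i)$ be the coefficient of $\pi^e$ in $\sigma x-x_0$. By \eqref{close}, the coefficient of $\pi^{2e}$ on the left of \eqref{hermitian} is $\sum_{\sigma}\alpha_{\sigma}\bar\alpha_{\sigma}>0$. This is a contradiction.
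\end{proof}

\subsection*{A virtually ample example}
From now on $E$ is the curve $y^2=x^3+1$. For a field $L \supset \Q(t)$, let $\mathcal X(L)$ be the set of orderings of $L$ in which $t$ is positive and infinitesimal.

\begin{definition}
A point $P \in E(L)$ is \defi{small} if $P \in E^+(L_{\pp})$ for every $\pp \in \mathcal X(L)$. The field $L$ is \defi{sparse} if $\mathcal X(L) \neq \emptyset$ and $E(L)$ has no small point. A polynomial over $L$ is \defi{real-rooted} if it splits over $L_{\pp}$ for every $\pp \in \mathcal X(L)$.
\end{definition}

The field $\Q(t)$ is sparse, because $E(\Q(t))=E(\Q)$. Lemma~\ref{curve} with $\varepsilon=t$ shows that sparse fields are not ample.

\begin{lemma}\label{steps}
Let $L$ be sparse, let $f \in L[T]$ be irreducible, and let $L'=L[T]/(f)$.
\begin{enumerate}[(a)]
\item If $f$ is real-rooted, then $L'$ is sparse and $\mathcal X(L') \to \mathcal X(L)$ is surjective.
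\item Suppose that $f$ is not real-rooted. Let $V$ be a smooth projective geometrically integral $L'$-curve, and let $W=\Res_{L'/L}V$ be its Weil restriction. If $W(L_{\pp}) \neq \emptyset$ for every $\pp \in \mathcal X(L)$, then $L(W)$ is sparse and $\mathcal X(L(W)) \to \mathcal X(L)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $\pp \in \mathcal X(L)$ there are $\deg f$ embeddings $L' \to L_{\pp}$ over $L$, and each induces an ordering in $\mathcal X(L')$. This gives surjectivity. By Lemma~\ref{addition}, the trace of a small point of $E(L')$ would be a small point of $E(L)$.

(b) The variety $W$ is smooth, projective and geometrically integral. Let $\pp \in \mathcal X(L)$ and $R=L_{\pp}$. Each $w \in W(R)$ is the center of an $R$-rational place of $R(W)$, and there is an ordering of $R(W)$ for which the valuation ring of this place is convex. Its restriction to $L(W)$ extends $\pp$, which proves surjectivity.

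Suppose that $P \in E(L(W))$ is small. As $W$ is smooth, $P$ is a morphism $W \to E$. It is not constant, since otherwise it would be a small point of $E(L)$, by surjectivity. In the ordering just attached to $w$, both $z(P)$ and $r(P)$ have absolute value at most $1/n$ for all $n \geq 1$. Applying the place, we find that
\begin{equation}\label{image}
P(w) \in E^0(R) \qquad \text{for all } w \in W(R).
\end{equation}

Now choose $\pp$ such that $f$ has a root $\beta \in R(i) \setminus R$, and fix $w_0 \in W(R)$. Over $R(i)$ we have $W=\prod_{\alpha}V_{\alpha}$, a product of conjugates of $V$ indexed by the roots of $f$. By the rigidity lemma,
\[
P\bigl((v_{\alpha})_{\alpha}\bigr)=P(w_0)+\sum_{\alpha}h_{\alpha}(v_{\alpha})
\]
for unique morphisms $h_{\alpha} \colon V_{\alpha} \to E$ sending the coordinates of $w_0$ to $O$. The morphism $P$ is nonconstant and defined over $L$, and the absolute Galois group of $L$ permutes the factors transitively. So no $h_{\alpha}$ is constant.

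Let $Q \in E(\Q)$ be the point $(x,y)=(0,1)$, which has order $3$. Choose $v \in V_{\beta}(R(i))$ with $h_{\beta}(v)=Q$. Replacing the coordinates of $w_0$ at $\beta$ and $\bar\beta$ by $v$ and $\bar v$ gives a point $w \in W(R)$. By uniqueness $h_{\bar\beta}$ is the conjugate of $h_{\beta}$, so $P(w)-P(w_0)=2Q=-Q$. Since $r(-Q)=-1$, this point is not in the group $E^0(R)$. This contradicts \eqref{image}.
\end{proof}

\begin{theorem}\label{virtual}
There is a countable formally real Pythagorean field $L$ such that
\begin{itemize}
\item $L$ is neither ample nor Hilbertian,
\item every proper algebraic extension of $L$ is ample, and
\item every finite extension of $L$ that is not formally real, in particular $L(\sqrt{-1})$, is PAC.
\end{itemize}
\end{theorem}
\begin{proof}
We construct countable sparse fields $\Q(t)=L_0 \subset L_1 \subset \cdots$ such that each map $\mathcal X(L_{m+1}) \to \mathcal X(L_m)$ is surjective. A \emph{task} over $L_n$ is a pair $(f,V)$, where $f \in L_n[T]$ is irreducible of degree at least $2$ and $V$ is a smooth projective geometrically integral curve over $L_n[T]/(f)$. There are countably many tasks over each $L_n$. By a diagonal enumeration, we can arrange that step $m$ treats a task over some $L_n$ with $n \leq m$, and that every task is treated infinitely often. To treat $(f,V)$, extend scalars to $L_m$ and proceed as follows.
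\begin{itemize}
\item If $f$ is irreducible and real-rooted over $L_m$, let $L_{m+1}=L_m[T]/(f)$.
\item If $f$ is irreducible and the hypotheses of Lemma~\ref{steps}(b) hold, let $L_{m+1}=L_m(W)$.
\item Otherwise let $L_{m+1}=L_m$.
\end{itemize}
By Lemma~\ref{steps}, $L_{m+1}$ has the required properties. Let $L=\bigcup_m L_m$. Every ordering in $\mathcal X(L_m)$ extends to $L$. So $L$ is formally real, and a small point of $E(L)$ would be a small point of some $E(L_m)$. Thus $L$ is sparse, and therefore not ample.

Let $f \in L[T]$ be irreducible of degree at least $2$. Then the first alternative never applies to a task $(f,V)$. The polynomial $T^2-1-x^2$ is real-rooted over every $L_m$ containing $x$, so it must be reducible over $L$. Hence $L$ is Pythagorean, and not Hilbertian.

Let $L'=L[T]/(f)$, and let $V$ be a smooth projective geometrically integral $L'$-curve. Assume that $V(L') \neq \emptyset$, or that $L'$ is not formally real. For all large $m$, the curve $V$ is defined over $L'_m=L_m[T]/(f)$, and the same assumption holds over $L'_m$. In the first case $W=\Res_{L'_m/L_m}V$ has an $L_m$-point. In the second case $f$ has no root in any real closure $R$ of $L_m$, so $W(R)$ is a product of nonempty sets $V_{\alpha}(R(i))$. So the second alternative applies at every sufficiently late step that treats $(f,V)$. At such a step, the generic point of $W$ gives a point of $V(L'_{m+1}) \setminus V(L'_m)$. Hence $V(L')$ is infinite.

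It follows that every proper finite extension $L'$ of $L$ is ample, and therefore so is every proper algebraic extension. Since the PAC property can be tested on curves \cite{fj}, $L'$ is PAC if it is not formally real.
\end{proof}

\subsection*{Remarks.}
\begin{itemize}
\item By Theorems~\ref{mbpop} and~\ref{main}, the totally real closure of a finitely generated formally real field $K$ is ample if and only if $K$ is a number field. The same therefore holds with ``pseudo real closed'' in place of ``ample''.
\item For $K=\Q(t)$ or $\R(t)$, the proof of Lemma~\ref{key} works with $y^2=x^3+1$ and $\varepsilon=t$, because all $K$-points of this curve are constant. So the smooth point $(0,0)$ is the only $K^{\tr}$-point of the plane curve
\[
\frac{w}{1+w^2}=t^2\left(\frac{u^6}{(1+u^2)^3}+\frac{w^3}{(1+w^2)^3}\right).
\]
\item Theorem~\ref{notvirtual} uses two independent derivations. We do not know whether $\Q(t)^{\tr}$ is virtually ample.
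\item Our proofs of non-ampleness need infinitesimals, so they say nothing about subfields of $\overline{\Q}$ such as $\Q^{\pyth}$ or $\Q^{\mathrm{ab}}$. They also do not decide Koenigsmann's conjecture that infinite fields with finitely generated absolute Galois group are ample (see \cite{bsf}).
\end{itemize}

\end{document}
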